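\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\title{Block gradings and the morphisms of the double bialgebra of packed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\pack}{\mathrm{Pack}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
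\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\begin{document}
\maketitle

\begin{abstract}
L. Foissy, C. Malvenuto and F. Patras proved that packed integer matrices span a double bialgebra, and that exactly one member of a two-parameter family of maps to quasi-symmetric functions respects this structure. We classify all double bialgebra morphisms to and from quasi-symmetric functions, with no homogeneity assumption, and we determine the automorphism group. The results hold for arrays of any dimension $d\geq 2$. They rest on a new grading, much finer than the weight, which is indexed by multisets of blocks of bipartite multigraphs or of their $d$-partite analogues. The morphisms from quasi-symmetric functions are parametrised by connected graphs, rooted or not. In particular, the map induced by the reading order is not one of them.
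\end{abstract}

\tableofcontents

\section{Introduction}

A quasi-symmetric function can be evaluated on the concatenation of two sequences, or on their lexicographic product. These operations give the two coproducts $\Delta$ and $\delta$ of $\QSym$, the second being dual to the product of Solomon's descent algebras. For matrices, the corresponding operations are the block diagonal sum and the Kronecker product. The first leads to the Hopf algebra $\bfH_\pack$ of J. Diehl and L. Schmitz \cite{DS}. L. Foissy, C. Malvenuto and F. Patras \cite{FMP} proved that the second turns $\bfH_\pack$ into a double bialgebra. They also constructed Hopf algebra maps $\kappa_{x,y}:\bfH_\pack\to\QSym$, proved that $\kappa_{x,y}$ is a double bialgebra morphism only for $x=y=1$, and showed that transposition is an automorphism.

In this article we determine all the morphisms between these two double bialgebras, and all the automorphisms of $\bfH_\pack$. We work with the double bialgebra $\bfH_d$ of packed arrays of dimension $d\geq2$, so that $\bfH_2=\bfH_\pack$. Forgetting the order of the rows and of the columns of a packed matrix leaves a bipartite multigraph. Call it a block if it is connected and has no cut vertex, and let $\cB$ be the set of isomorphism classes of blocks. We show that the Hopf algebra $\bfH_d$ is graded by the free commutative monoid on $\cB$, compatibly with $\delta$ (Theorem \ref{thgrading}). This grading is not visible in the basis of packed matrices. It leads to the following classifications, where we leave aside the morphisms that factor through $\K[X]$, which are easily listed.
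\begin{itemize}
\item Up to unipotent inner automorphisms of $\bfH_d$, the morphisms $\bfH_d\to\QSym$ are in bijection with the maps $\cB\to\N_{>0}$ (Theorem \ref{thto}). The weight map gives $\kappa_{1,1}$.
\item The morphisms $\QSym\to\bfH_d$ are in bijection with the connected rooted graphs (Theorem \ref{thfrom}).
\item Every automorphism of $\bfH_d$ is inner up to a permutation of the $d$ axes. The automorphism group is $\big(\cU\rtimes((\K^\times)^{\cB}/\K^\times)\big)\rtimes S_d$, where $\cU$ is an infinite-dimensional pro-unipotent group (Theorem \ref{thaut}).
\end{itemize}
The elements of $\cU$ are described as the normalised solutions of an explicit system of quadratic equations; we do not give independent coordinates on this set. The second classification also corrects a statement of \cite[Section 5.3]{FMP}: the Hopf algebra map $\theta:\QSym\to\bfH_\pack$ induced by the reading order does not preserve $\delta$ (Remark \ref{remtheta}).

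Apart from \cite{FMP}, the closest results are due to Foissy. Building on the theorem of M. Aguiar, N. Bergeron and F. Sottile \cite{ABS}, he proved that a connected double bialgebra with a grading compatible with $\delta$ has a unique \emph{homogeneous} morphism to $\QSym$ \cite{F1}. He recently extended this to the non-connected case, with a larger target \cite{F2}. In these theorems the grading is part of the data, whereas our problem is to find all such gradings.

The tools of Section \ref{secdual} are adapted from known ones. The action of faces on chambers is that of \cite{BHR}. The decomposition by Lie elements and the associated idempotents go back to \cite{GR,Saliola,AM}, and invariant subalgebras of general left regular band algebras are studied in \cite{CS}. The polynomials attached to graphs and rooted graphs are the usual homomorphism polynomials \cite{Lovasz}. Hopf algebras relating bipartite graphs to packed matrices appear in \cite{DLNTT}.\\

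Section \ref{secrem} recalls the construction of $\bfH_d$ in the language of graphs. Section \ref{secdual} studies the action of its dual on orders. Section \ref{secblock} constructs the block grading by a wall-crossing argument. Sections \ref{secto}, \ref{secfrom} and \ref{secaut} contain the three classifications.

\begin{notation}\ \
\begin{enumerate}
\item $\K$ is a field of characteristic zero, and $[k]=\{1,\ldots,k\}$.
\item $M_{(n_1,\ldots,n_k)}$ is the monomial quasi-symmetric function.
\item For a nonempty finite set $Z$, $\Lie[Z]$ is the multilinear part of the free Lie algebra on $Z$. Its dimension is $(|Z|-1)!$.
\item Composition of maps is written by juxtaposition. The symbol $\circ$ is kept for internal products.
\end{enumerate}
\end{notation}

\section{Reminders on double bialgebras and packed arrays}\label{secrem}

\subsection{Double bialgebras}

A double bialgebra is a commutative algebra with two bialgebra structures $(\Delta,\varepsilon_\Delta)$ and $(\delta,\epsilon_\delta)$, such that $\Delta$ and $\varepsilon_\Delta$ are morphisms of right comodules for the coaction $\delta$. By a \emph{morphism} we mean an algebra map that preserves both coproducts and both counits. The algebra $\K[X]$ is a double bialgebra, $X$ being primitive for $\Delta$ and group-like for $\delta$.

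\begin{theo}[{\cite[Theorem 3.9]{F1}}]\label{thterminal}
A double bialgebra which is connected for $\Delta$ has exactly one morphism to $\K[X]$.
\end{theo}

We call a morphism \emph{degenerate} if it factors through $\K[X]$. Given a connected source, such a morphism is determined by the image of $X$, which can be any element that is primitive for $\Delta$ and group-like for $\delta$.

\subsection{Graphs and packed arrays}

Let $d\geq1$.

\begin{defi}
A \emph{graph} $G$ is a finite set $V(G)=V_1\sqcup\cdots\sqcup V_d$ of vertices, of colours $1,\ldots,d$, with a multiplicity map $m_G:V_1\times\cdots\times V_d\to\N$. Its \emph{edges} are the tuples of nonzero multiplicity, and every vertex is required to lie on an edge. The \emph{weight} $\omega(G)$ is the sum of the multiplicities. Isomorphisms preserve colours and multiplicities.
\end{defi}

Connected graphs are nonempty. We write $K_N$ for a single edge of multiplicity $N$. A \emph{partition} $\pi$ of $G$ is a partition of $V(G)$ into monochromatic classes. The quotient $G/\pi$ is obtained by identifying the vertices of each class and adding the multiplicities of the edges that become equal. We write $G/vw$ if only $v$ and $w$ are identified; such pairs always have the same colour. For disjoint connected graphs $C,C'$ and vertices $v\in V(C)$, $w\in V(C')$, the graph $C\vee_{vw}C'=(C\sqcup C')/vw$ is called a \emph{gluing} of $C$ and $C'$.

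A \emph{ranking} of $G$ is a partition with a total order on the classes of each colour. It is an \emph{order} if the classes are singletons. The ranking $x\circ y$ is obtained from $x$ by breaking its ties according to $y$. If $x_1,x_2$ are rankings of disjoint graphs $G_1,G_2$, their concatenation $x_1x_2$ puts $G_1$ before $G_2$ in each colour. A \emph{packed array} is an isomorphism class of graphs equipped with an order. Every ranking $x$ thus defines a packed array $G/x$.

Let $A:I_1\times\cdots\times I_d\to\K$ be an array, the $I_j$ being finite totally ordered sets. A map $i$ sending each $V_j$ to $I_j$ induces a ranking of $G$. We put
\[A^G(i)=\prod_eA_{i(e)}^{m_G(e)},\qquad (G/x)(A)=\sum_{i\text{ inducing }x}A^G(i).\]
Distinct packed arrays involve distinct monomials, so they define linearly independent functions of $A$. Their span is denoted by $\bfH_d$. We write $A\searrow A'$ for the block diagonal sum, and $A\otimes A'$ for the Kronecker product, whose index sets are ordered lexicographically. The following is the construction of \cite[Section 5]{FMP}, which works in any dimension.

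\begin{prop}
The pointwise product and the rules $\Delta(u)(A,A')=u(A\searrow A')$ and $\delta(u)(A,A')=u(A\otimes A')$ make $\bfH_d$ a double bialgebra. We have
\begin{align}
(G_1/x_1)(G_2/x_2)&=\sum_{x|_{G_1}=x_1,\ x|_{G_2}=x_2}(G_1\sqcup G_2)/x,\label{eqm}\\
\Delta(G/x)&=\sum_{G=G_1\sqcup G_2,\ x=x_1x_2}G_1/x_1\otimes G_2/x_2,\label{eqD}\\
\delta(G/x)&=\sum_{y\circ z=x}G/y\otimes G/z.\label{eqd}
\end{align}
\end{prop}

\begin{proof}
The formulas follow by sorting the maps $i$ according to the rankings they induce. They show that the operations are well defined. The axioms follow from the associativity of $\searrow$ and $\otimes$, whose units are the empty array and $(1)$, and from $(A\searrow A')\otimes A''=(A\otimes A'')\searrow(A'\otimes A'')$ and $\emptyset\otimes A=\emptyset$.
\end{proof}

We have $\bfH_1=\QSym$ and $\bfH_2=\bfH_\pack$. For a graph $G$, we put $p_G=\sum_xG/x$, summing over all rankings. Then $\delta(p_G)=p_G\otimes p_G$, $p_{G\sqcup G'}=p_Gp_{G'}$, and $\Delta(p_G)=\sum_{G=G_1\sqcup G_2}p_{G_1}\otimes p_{G_2}$.

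\section{The dual algebra}\label{secdual}

\subsection{Action on orders}

Let $\cA=\prod_n\cA_n$ be the full dual of $\bfH_d$, decomposed by weight, with the product topology. It has a product $*$ dual to $\Delta$, and a product $\circ$ dual to $\delta$, with unit $\un=\epsilon_\delta$. For $\circ$, it is the product of the finite-dimensional algebras $\cA_n$. We write $\blacktriangle$ for the transpose of the product of $\bfH_d$. Unless otherwise stated, brackets in $\cA$ refer to $*$, and inverses to $\circ$.

Let $O(G)$ be the vector space with basis the orders of $G$, which we see as $d$-tuples of words. We put
\[a\alpha=\sum_x\langle a,G/x\rangle\,x\circ\alpha\qquad(a\in\cA,\ \alpha\in O(G)).\]

\begin{notation}\ \
\begin{enumerate}
\item The \emph{mass} $|\alpha|$ of $\alpha\in O(G)$ is the sum of its coefficients. The sum of the coefficients of the orders in which $v$ precedes $w$ is $s_{vw}(\alpha)$.
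\item Concatenation is extended bilinearly, and $[\alpha,\beta]=\alpha\beta-\beta\alpha$. Restriction of orders gives $\res:O(G_1\sqcup G_2)\to O(G_1)\otimes O(G_2)$.
\item For a partition $\pi$, let $\Lie[\pi]=\bigotimes_{Z\in\pi}\Lie[Z]$. For $\ell=\bigotimes\ell_Z$, the map $\partial_\ell:O(G/\pi)\to O(G)$ substitutes $\ell_Z$ for the letter $Z$; it depends linearly on $\ell$. In particular, $\partial_{vw}:O(G/vw)\to O(G)$ substitutes $vw-wv$ for the merged vertex. These maps commute with concatenation.
\end{enumerate}
\end{notation}

If $\alpha,\beta$ are nonzero and their graphs are nonempty, then $[\alpha,\beta]\neq0$, because $\alpha\beta$ and $\beta\alpha$ have disjoint supports.

\begin{prop}
The space $O(G)$ is a left $(\cA,\circ)$-module. Graph isomorphisms and the maps $\partial_\ell$ are module maps, and $|a\alpha|=\langle a,p_G\rangle|\alpha|$. Moreover, for an order $o$,
\begin{align}
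(a*b)o&=\sum_{G=G_1\sqcup G_2}(a\,o|_{G_1})(b\,o|_{G_2}),\label{eqconv}\\
\res(a\alpha)&=\blacktriangle(a)\,\res(\alpha),\label{eqres}\\
s_{vw}(a\alpha)&=\langle a,p_{G/vw}\rangle\,s_{vw}(\alpha)\quad\text{if }|\alpha|=0.\label{eqs}
\end{align}
\end{prop}

\begin{proof}
The module property, (\ref{eqconv}) and (\ref{eqres}) follow from (\ref{eqd}), (\ref{eqD}) and (\ref{eqm}). The statements on isomorphisms and masses are clear. The rankings of $G$ that tie $v$ and $w$ are the rankings of $G/vw$. They commute with $\partial_{vw}$ and preserve $s_{vw}$. Any other ranking $x$ kills the image of $\partial_{vw}$, and $s_{vw}(x\circ\alpha)$ is $0$ or $|\alpha|$. This proves (\ref{eqs}), and that $\partial_{vw}$ is a module map. Finally, $\partial_\ell$ is a linear combination of composites of maps $\partial_{vw}$.
\end{proof}

\subsection{Idempotents}

\begin{defi}
A \emph{family} $\sigma$ is a choice of $\sigma_C\in O(C)$ for each connected graph $C$, compatible with isomorphisms. It is \emph{normalised} if all the masses are $1$. If $G$ has components $C_1,\ldots,C_k$, we put
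\[\sigma_G=\frac1{k!}\sum_{g\in S_k}\sigma_{C_{g(1)}}\cdots\sigma_{C_{g(k)}}.\]
\end{defi}

For a normalised family, and in fact for any family, $\res(\sigma_{G_1\sqcup G_2})=\sigma_{G_1}\otimes\sigma_{G_2}$. We write $P_G$ for the space of $\Aut(G)$-invariants in $O(G)$.

\begin{prop}\label{proppbw}
Let $\sigma$ be a normalised family.
\begin{enumerate}
\item The maps $\ell\mapsto\partial_\ell\sigma_{G/\pi}$ define an isomorphism $\bigoplus_\pi\Lie[\pi]\to O(G)$.
\item The map $a\mapsto(a\sigma_G)_G$ is a bijection $\cA\to\prod_GP_G$, where $G$ runs over isomorphism classes.
\end{enumerate}
\end{prop}

\begin{proof}
1. Any two orders are connected by adjacent transpositions. So $O(G)$ is spanned by $\sigma_G$ and the images of the $\partial_{vw}$, and the map is onto by induction. Counting permutations by their cycles shows that both sides have dimension $\prod_j|V_j|!$.

2. In weight $n$, the dimension of both sides is the number of packed arrays of weight $n$. Let $a\neq0$, and choose a graph $G$ with an order $o$ such that $\langle a,G/o\rangle\neq0$ and $|V(G)|$ is minimal. Then $a\sigma_G=\sum_{o'}\langle a,G/o'\rangle o'$, summed over the orders of $G$, and this is nonzero.
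\end{proof}

In particular, $\cA$ acts faithfully on $\bigoplus_GO(G)$. As $\res$ is onto, (\ref{eqres}) shows that an element $U$ with $\langle U,1\rangle=1$ is a character of $\bfH_d$ if and only if $\res\,U=(U\otimes U)\res$ on all the spaces $O(G_1\sqcup G_2)$.

Given a normalised family $\sigma$, we define $E_G\in\cA$ by $E_G\sigma_G=\sigma_G$, and $E_G\sigma_{G'}=0$ for $G'\not\cong G$. Then $E_{G'}$ projects $O(G)$ onto the summands with $G/\pi\cong G'$. So the $E_G$ are orthogonal idempotents with sum $\un$, and $\langle E_G,p_{G'}\rangle$ is $1$ if $G\cong G'$ and $0$ otherwise.

\begin{cor}\label{corrad}
Let $J=\prod_nJ_n$ be the ideal of $(\cA,\circ)$ formed by the elements that vanish on all the $p_G$. Each $J_n$ is nilpotent. The $p_G$ are the only group-like elements for $\delta$, and $p_G$ is primitive for $\Delta$ if and only if $G$ is connected.
\end{cor}

\begin{proof}
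An element of $J$ sends $\sigma_{G/\pi}$ to an element of mass zero. So it sends the summand $\pi$ of $O(G)$ into strictly coarser summands, and $J_n$ is nilpotent. We have $\cA_n=J_n\oplus\bigoplus_{\omega(G)=n}\K E_G$. A group-like element is an algebra map to $\K$ from a finite product of the $\cA_n$, hence is one of the $p_G$. The last claim follows from the linear independence of the $p_G$.
\end{proof}

For $\alpha\in O(G)$, let $\widehat\alpha\in\cA\circ E_G$ be defined by
\[\widehat\alpha\,\sigma_G=\frac1{\prod_C|\Aut(C)|}\sum_{g\in\Aut(G)}g\alpha,\]
where $C$ runs over the components of $G$. This map identifies both $P_G$ and the coinvariants of $O(G)$ with $\cA\circ E_G$. The element $\widehat{\sigma_G}$ is a nonzero multiple of $E_G$, equal to $E_G$ if $G$ is connected. Moreover,
\begin{equation}\label{eqhat}
\widehat{a\alpha}=a\circ\widehat\alpha,\qquad\widehat{\alpha\beta}=\widehat\alpha*\widehat\beta.
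\end{equation}
The second identity follows from (\ref{eqconv}), by sorting the automorphisms of $G_1\sqcup G_2$ according to the images of $G_1$ and $G_2$.

We call \emph{Lie elements} the linear combinations of the $\partial_\ell\alpha$ with $\alpha\in O(G/\pi)$ and $G/\pi$ connected. They form a submodule, spanned by the $\partial_\ell\sigma_{G/\pi}$ with $G/\pi$ connected, for any normalised $\sigma$. By Proposition \ref{proppbw}, $O(G)$ is spanned by products of Lie elements. Hence $(\cA,*)$ is topologically generated by the spaces $E_C\circ\cA\circ E_G$ with $C$ connected.

\begin{example}\label{exnsym}
For $d=1$, we write $\cN$ instead of $\cA$. This is the completed algebra of noncommutative symmetric functions. It is topologically generated for $*$ by the units $1_n$ of the algebras $\cN_n$. The connected graphs are the $K_n$, and there is only one normalised family. We put $e_n=E_{K_n}$. By (\ref{eqhat}), the products $e_{n_1}*\cdots*e_{n_k}$ form a basis in each weight. If $H=K_{n_1}\sqcup\cdots\sqcup K_{n_k}$ has weight $n$, then
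\[e_n\circ\cN\circ E_H=\{\ell(e_{n_1},\ldots,e_{n_k})\mid\ell\in\Lie[k]\},\]
and this space is isomorphic to the coinvariants of $\Lie[k]$ under $\Aut(H)$.
\end{example}

\subsection{Dual morphisms}

\begin{lemma}\label{lemdual}
Let $\phi:\bfH_{d'}\to\bfH_d$ be a morphism, and $F$ its transpose. There is a map $f$ on isomorphism classes of graphs, preserving connectedness and disjoint unions, such that $\phi(p_H)=p_{f(H)}$. For any normalised family in dimension $d$, there is a normalised family $\sigma'$ in dimension $d'$ whose idempotents satisfy
\[F(E_G)=\sum_{f(H)\cong G}E'_H.\]
\end{lemma}

\begin{proof}
The first claim follows from Corollary \ref{corrad}. The map $F$ is continuous and preserves both products and their units. Take any normalised family $\tau$ in dimension $d'$, and put $\sigma'_H=F(E_{f(H)})\tau_H$ for $H$ connected. This is a normalised family. By orthogonality, it suffices to show that $F(E_{f(H)})\sigma'_H=\sigma'_H$ for all $H$, which is clear if $H$ is connected.

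If $G=f(H)$ has $k$ components, (\ref{eqconv}) gives $E_G=\frac1{k!}\sum E_{C_1}*\cdots*E_{C_k}$, summed over the sequences of isomorphism classes of connected graphs with disjoint union $G$. Apply $F$ and use (\ref{eqconv}) again. Each $F(E_{C_i})$ kills $O(\emptyset)$, so it must act on a single component of $H$. Each ordering of these components occurs once, and the result is $\sigma'_H$.
\end{proof}

\section{The block grading}\label{secblock}

From now on $d\geq2$, so that a gluing never merges two edges.

\subsection{Coherent families}

A \emph{block} is a connected graph which is not a gluing. Replacing each edge by a complete graph on its $d$ vertices, we see that the usual block decomposition applies. The edges of a graph are partitioned into blocks and, for a connected graph, the incidence graph between blocks and vertices is a tree. Let $\cB$ be the set of isomorphism classes of blocks, and $\bfb(G)\in\N^{(\cB)}$ the multiset of blocks of $G$. It is additive under disjoint unions and gluings.

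\begin{defi}
A family $\tau$ is \emph{coherent} if, for all disjoint connected graphs $C$ and $C'$,
\begin{equation}\label{eqcoh}
[\tau_C,\tau_{C'}]=\sum_{v\in V(C),\ w\in V(C')}\partial_{vw}\,\tau_{C\vee_{vw}C'}.
\end{equation}
\end{defi}

Applying $s_{vw}$ gives $|\tau_{C\vee_{vw}C'}|=|\tau_C||\tau_{C'}|$. So the masses of a coherent family are multiplicative over blocks.

\begin{theo}\label{thcoh}
Any choice of elements $\tau_B\in P_B$, for $B\in\cB$, extends to a coherent family.
\end{theo}

\begin{proof}
Let $C$ be connected, and fix an order $o_B$ on each of its blocks $B$. Independently for each $B$, choose $\xi_B\in[0,1]^{V(B)}$ uniformly among the points that induce $o_B$. As blocks and vertices form a tree, there is a function $h:V(C)\to\mathbb R$, unique up to an additive constant, such that each $h|_B-\xi_B$ is constant. For $v\neq v'$, $h(v)-h(v')$ is a nonzero linear form in the $\xi_B$. So $h$ almost surely induces an order $o(h)$. The expectation $\mathbb E[o(h)]\in O(C)$ has rational coefficients, since they are ratios of volumes of rational polytopes. We put
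\[\tau_C=\sum_{(o_B)}\Big(\prod_B\tau_B(o_B)\Big)\,\mathbb E[o(h)],\]
where $\tau_B(o_B)$ is the coefficient of $o_B$ in $\tau_B$. This is a family which extends the given elements.

Take now independent functions $h$ on $C$ and $h'$ on $C'$, as above. For $t\in\mathbb R$, let $h_t$ be equal to $h$ on $C$ and to $h'+t$ on $C'$. It induces $o(h')o(h)$ for $t\ll0$, and $o(h)o(h')$ for $t\gg0$. The order changes only at the times $t_{vw}=h(v)-h'(w)$, which are almost surely distinct. At time $t_{vw}$, the factor $wv$ becomes $vw$. So the jump is the image under $\partial_{vw}$ of the order induced by $h_{t_{vw}}$ on $C\vee_{vw}C'$. Hence
\[[o(h),o(h')]=\sum_{v,w}\partial_{vw}\,o(h_{t_{vw}}).\]
Now $h_{t_{vw}}$ is exactly the function on $C\vee_{vw}C'$ built from the same $\xi_B$. Taking expectations and summing over the $o_B$ gives (\ref{eqcoh}).
\end{proof}

In the rest of the article, $\sigma$ is the family given by this construction when each $\sigma_B$ is the average of all the orders of $B$, and the $E_G$ are its idempotents. It is normalised, coherent, and invariant under permutations of the colours. By (\ref{eqcoh}), a bracket of Lie elements is a Lie element.

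\subsection{Distributive characters}

By (\ref{eqconv}) and (\ref{eqres}), every character $U$ satisfies $(a*b)\circ U=(a\circ U)*(b\circ U)$.

\begin{defi}
A character $U$ is \emph{distributive} if $U\circ(a*b)=(U\circ a)*(U\circ b)$ for all $a,b\in\cA$. We denote by $\cD$ the group of invertible distributive characters, and put $\cU=\cD\cap(\un+J)$.
\end{defi}

For $U\in\cD$, the map $c_U=(U^{-1}\otimes\id\otimes U)(\delta\otimes\id)\delta$ is an algebra automorphism of $\bfH_d$. Its transpose $a\mapsto U^{-1}\circ a\circ U$ preserves both products. So $c_U$ is a double bialgebra automorphism, which we call \emph{inner}, and $U\mapsto c_U$ is a group homomorphism.

\begin{prop}\label{propdist}
For a family $\tau$, define $U_\tau\in\cA$ by $U_\tau\sigma_G=\tau_G$ for all $G$.
\begin{enumerate}
\item $U_\tau$ is a character. If $\tau$ is coherent, then $U_\tau$ is distributive.
\item If no $\tau_C$ is zero, and (\ref{eqcoh}) holds whenever $\omega(C)\neq\omega(C')$, then $\tau$ is coherent.
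\item The map $\tau\mapsto U_\tau$ is a bijection from the coherent families with nonzero masses onto $\cD$. The normalised ones correspond to $\cU$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $U=U_\tau$, so that $U\partial_\ell\sigma_{G/\pi}=\partial_\ell\tau_{G/\pi}$.

1. Let $G=G_1\sqcup G_2$. If a class of $\pi$ meets both $G_1$ and $G_2$, then $\res\,\partial_\ell=0$. Otherwise, for $\ell=\ell_1\otimes\ell_2$,
\[\res(\partial_\ell\tau_{G/\pi})=\partial_{\ell_1}\tau_{G_1/\pi_1}\otimes\partial_{\ell_2}\tau_{G_2/\pi_2},\]
and similarly for $\sigma$. So $U$ commutes with restrictions, and is a character.

Suppose that $\tau$ is coherent, and consider $U(\sigma_{C_1}\cdots\sigma_{C_k})-\tau_{C_1}\cdots\tau_{C_k}$ for connected graphs $C_i$. We show by induction on $k$ that it vanishes. By (\ref{eqcoh}) and the induction hypothesis, it is unchanged when two adjacent factors are swapped. So it equals its symmetrisation, which is $U\sigma_G-\tau_G=0$. Applying the maps $\partial_\ell$, we get $U(\alpha\beta)=(U\alpha)(U\beta)$ for all $\alpha,\beta$. By (\ref{eqconv}), $U$ is distributive.

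2. The hypothesis gives $U[\alpha,\beta]=[U\alpha,U\beta]$ for Lie elements on graphs of distinct weights. Suppose that both weights are $n$, and let $\gamma=\sigma_{K_N}$ with $N>2n$. Then
\[[U[\alpha,\beta],U\gamma]=U[[\alpha,\beta],\gamma]=U[[\alpha,\gamma],\beta]+U[\alpha,[\beta,\gamma]]=[[U\alpha,U\beta],U\gamma].\]
As $U\gamma\neq0$, we get $U[\alpha,\beta]=[U\alpha,U\beta]$. For $\alpha=\sigma_C$ and $\beta=\sigma_{C'}$, this is (\ref{eqcoh}).

3. By Corollary \ref{corrad}, $U_\tau$ is invertible if and only if the masses $|\tau_G|=\langle U_\tau,p_G\rangle$ are nonzero. It remains to prove surjectivity. Let $W\in\cD$, and put $\tau_C=W\sigma_C$ for $C$ connected. By (\ref{eqhat}), $W(\alpha\beta)$ and $(W\alpha)(W\beta)$ have the same image in $\cA$. Invariant elements are determined by this image. So $W\sigma_G=\tau_G$ for all $G$, and $W[\sigma_C,\sigma_{C'}]=[\tau_C,\tau_{C'}]$ for $C\not\cong C'$. Thus $W=U_\tau$, and $\tau$ is coherent by the second item.
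\end{proof}

The group $\cU$ is pro-unipotent by Corollary \ref{corrad}. It is infinite-dimensional by Theorem \ref{thcoh}, as the $\tau_B$ of mass $1$ can be prescribed freely. For $\lambda\in\K^{\cB}$, we put $U_\lambda=\sum_G\lambda^{\bfb(G)}E_G$.

\begin{theo}\label{thgrading}
Each $U_\lambda$ is a distributive character, and $\cD=\cU\rtimes(\K^\times)^{\cB}$. For $\bfb\in\N^{(\cB)}$, let $\bfH^{\bfb}$ be the image of $\big(\sum_{\bfb(G)=\bfb}E_G\otimes\id\big)\delta$. Then $\bfH_d=\bigoplus_\bfb\bfH^\bfb$, $p_G\in\bfH^{\bfb(G)}$, and
\[\bfH^{\bfb}\bfH^{\bfb'}\subseteq\bfH^{\bfb+\bfb'},\qquad\Delta(\bfH^\bfb)\subseteq\bigoplus_{\bfb'+\bfb''=\bfb}\bfH^{\bfb'}\otimes\bfH^{\bfb''},\qquad\delta(\bfH^\bfb)\subseteq\bfH^\bfb\otimes\bfH_d.\]
\end{theo}

\begin{proof}
The family $\lambda^{\bfb(C)}\sigma_C$ is coherent, and its character is $U_\lambda$. The homomorphism $U\mapsto(\langle U,p_B\rangle)_B$ from $\cD$ to $(\K^\times)^\cB$ is therefore split. Its kernel is $\cU$, because masses are multiplicative over blocks.

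The direct sum comes from orthogonal idempotents with sum $\un$. The map $(U_\lambda\otimes\id)\delta$ is an endomorphism of the Hopf algebra $(\bfH_d,\Delta)$ and of the right comodule $(\bfH_d,\delta)$. It acts on $\bfH^\bfb$ by $\lambda^\bfb$, and on $p_G$ by $\lambda^{\bfb(G)}$. As $\lambda$ is arbitrary, the remaining claims follow.
\end{proof}

\section{Morphisms to quasi-symmetric functions}\label{secto}

\subsection{Construction}

Let $f:\cB\to\N_{>0}$. We extend it to all graphs by summing over blocks, and put $\Pi_n=\sum_{f(G)=n}E_G$. Given Theorem \ref{thgrading}, the next result is an instance of the universal construction of \cite{ABS,F1,F2}.

\begin{prop}
The following map is a morphism from $\bfH_d$ to $\QSym$:
\[\kappa_f(u)=\sum_{k\geq0}\ \sum_{n_1,\ldots,n_k\geq1}\langle\Pi_{n_1}*\cdots*\Pi_{n_k},u\rangle\,M_{(n_1,\ldots,n_k)}.\]
It sends $p_C$ to $M_{(f(C))}$ for any connected graph $C$.
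\end{prop}

\begin{proof}
The elements $W_t=\sum_nt^n\Pi_n$ are distributive characters, with $W_s\circ W_t=W_{st}$, $W_1=\un$ and $W_0=\varepsilon_\Delta$. We have $\kappa_f(u)(t_1,\ldots,t_k)=\langle W_{t_1}*\cdots*W_{t_k},u\rangle$. So $\kappa_f$ preserves the product, $\Delta$ and the counits. By distributivity on both sides, $(W_{s_1}*\cdots*W_{s_k})\circ(W_{t_1}*\cdots*W_{t_l})$ is the $*$-product of the $W_{s_it_j}$ in lexicographic order. So $\kappa_f$ preserves $\delta$. The last claim holds because $p_C$ is primitive.
\end{proof}

\begin{example}
Let $d=2$, $f(K_1)=1$ and $f(K_2)=r$. Then $\kappa_f$ sends the matrices $(1)$ and $(2)$ to $M_{(1)}$ and $M_{(r)}$, and
\[\kappa_f\begin{pmatrix}1&0\\0&1\end{pmatrix}=M_{(1,1)},\qquad\kappa_f\begin{pmatrix}1&1\end{pmatrix}=\kappa_f\begin{pmatrix}1\\1\end{pmatrix}=-\kappa_f\begin{pmatrix}0&1\\1&0\end{pmatrix}=\frac{M_{(2)}-M_{(r)}}2.\]
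\end{example}

\subsection{Classification}

\begin{theo}\label{thto}
The morphisms $\bfH_d\to\QSym$ are:
\begin{enumerate}
\item the degenerate morphisms given by $X\mapsto M_{(r)}$, with $r\geq1$;
\item the morphisms $\kappa_fc_W$, with $f:\cB\to\N_{>0}$ and $W\in\cU$.
\end{enumerate}
In the second case, the morphism is not degenerate and determines $f$.
\end{theo}

\begin{proof}
The last claim holds because $c_W$ fixes the $p_C$. Let $\phi$ be a morphism, with transpose $F$. For $C$ connected, write $\phi(p_C)=M_{(f(C))}$, and extend the positive integer $f(C)$ additively to disjoint unions. Let $\sigma'$ be given by Lemma \ref{lemdual}.

If $f$ is a constant $r$ on connected graphs, then $F(e_n)=0$ for $n\neq r$. So $F(e_r)=\sum_nF(e_n)$, and this is $F(\log_*\un)=\log_*\un$. Indeed, the formula for $E_G$ in the proof of Lemma \ref{lemdual} gives $\un=\exp_*(\sum_ne_n)$ in $\cN$. Hence $F$ is determined by $r$, and $\phi$ is the degenerate morphism.

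Assume now that $f$ is not constant on connected graphs. The idempotents $\Pi'_n=F(1_n)$ grade the spaces $O(G)$, and $\partial_\ell\sigma'_{G/\pi}$ has degree $f(G/\pi)$. Restrictions preserve this grading, since $\sum_nt^n\Pi'_n$ is a character for every $t$.

\emph{First step: brackets of Lie elements add degrees.} Let $C,C'$ be connected, with $f(C)=m\neq n=f(C')$. By (\ref{eqconv}), $F(e_m*e_n)$ fixes $\sigma'_C\sigma'_{C'}$. As $e_m*e_n=1_{m+n}\circ(e_m*e_n)$, this product has degree $m+n$, and so has $[\sigma'_C,\sigma'_{C'}]$. This proves the claim for distinct degrees. The bracket has mass zero, and $s_{vw}$ takes the value $1$ on it for $v\in V(C)$, $w\in V(C')$. So (\ref{eqs}) gives $f(C\vee_{vw}C')=m+n$. In particular, $f$ is unbounded on connected graphs.

Let $\alpha,\beta$ be Lie elements of the same degree $n$. Choose a nonzero Lie element $\gamma$ whose degree $N$ exceeds $n$ and all the degrees occurring in $[\alpha,\beta]$. By the Jacobi identity, $[[\alpha,\beta],\gamma]$ has degree $2n+N$. The bracket with $\gamma$ is injective, and raises by $N$ the degree of each component of $[\alpha,\beta]$. So $[\alpha,\beta]$ has degree $2n$. By (\ref{eqs}) again, $f$ is additive under all gluings. It therefore comes from a map $\cB\to\N_{>0}$.

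\emph{Second step: concatenation adds degrees.} We show by induction on $k$ that a product of $k$ homogeneous Lie elements has the expected degree. It suffices to treat $\sigma'_{C_1}\cdots\sigma'_{C_k}$. By the first step and the induction hypothesis, swapping two adjacent factors changes this product by an element of degree $\sum f(C_i)$. Its symmetrisation has this degree too, hence so does the product.

\emph{Third step: conjugation.} This is the usual argument for the conjugacy of tori. In this step, brackets and exponentials refer to $\circ$. Let $\mathfrak d$ be the closed Lie subalgebra of $\cA$ formed by the elements that act as derivations for concatenation and as coderivations for restriction. Then $\exp(\mathfrak d\cap J)\subseteq\cU$. The elements $D=\sum n\Pi_n$ and $D'=\sum n\Pi'_n$ belong to $\mathfrak d$, by the proof of Proposition \ref{propdist} and by the second step. Moreover $D'-D\in J$.

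The operator $\ad_D$ is diagonalisable on each $\cA_n$. So we can write $D'-D=Z+[D,Y]$, with $Z$ in its kernel and $Y$ in its image. In any finite set of weights, $Y$ is obtained from $D'-D$ by a polynomial in $\ad_D$. Hence $Y\in\mathfrak d\cap J$. Put $J^k=\prod_nJ_n^k$. If $Y\in J^k$, then
\[e^Y\circ D'\circ e^{-Y}\equiv D+Z\pmod{J^{k+1}},\]
so the element $Y$ attached to this conjugate of $D'$ lies in $J^{k+1}$. The process stops in each weight. It yields $W\in\cU$ such that $W\circ D'\circ W^{-1}-D$ lies in $J$ and commutes with $D$. In each weight, this is a nilpotent difference of commuting diagonalisable elements, so it is zero.

Hence $F(1_n)=W^{-1}\circ\Pi_n\circ W$ for all $n$. As the $1_n$ generate $(\cN,*)$ topologically, $\phi=\kappa_fc_W$.
\end{proof}

\begin{remark}
If $\phi$ preserves the weight, then $f=\omega$, the $\Pi_n$ are central, and $\phi=\kappa_\omega$. This is the evaluation on diagonal arrays, that is $\kappa_{1,1}$ when $d=2$. As the $\kappa_{x,y}$ preserve the weight, we recover the theorem of \cite{FMP} on these maps.
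\end{remark}

\section{Morphisms from quasi-symmetric functions}\label{secfrom}

\subsection{Rooted graphs}

A \emph{rooted graph} is a connected graph with a distinguished vertex. Rooted graphs whose roots have the same colour are added by gluing their roots. With a zero adjoined, their isomorphism classes form a free commutative monoid. The indecomposable summands of $(C,v)$ are the \emph{branches} of $C$ at $v$.

Let $g=(C,r)$ be a rooted graph, with root of colour $j$. For an array $A$, let $g(A)$ be the sequence indexed by $I_j$ whose entry at $k$ is $\sum_{i(r)=k}A^C(i)$.

\begin{prop}\label{proptheta}
The rule $\theta_g(u)(A)=u(g(A))$ defines a morphism $\theta_g:\QSym\to\bfH_d$, and $\theta_g(M_{(n)})=p_{ng}$. It is not degenerate, and it determines $g$.
\end{prop}

\begin{proof}
Let $G=n_1g\sqcup\cdots\sqcup n_kg$. Then $\theta_g(M_{(n_1,\ldots,n_k)})$ is the sum of the $G/x$ over the rankings in which the $k$ roots are strictly increasing. So it belongs to $\bfH_d$. We have $g(A\otimes A')=g(A)\otimes g(A')$ and, as $C$ is connected, $g(A\searrow A')=g(A)\searrow g(A')$. The two units are also preserved, so $\theta_g$ is a morphism. It is not degenerate, as the $p_{ng}$ are distinct. Finally, the root of $2g$ is its only vertex at which all the branches have weight at most $\omega(g)$. So $p_{2g}$ determines $2g$, hence $g$.
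\end{proof}

\begin{example}
For $d=2$, the two rootings of $K_1$ give the row sums and the column sums of $A$. The path with two edges, rooted at an end of colour $1$, gives the row sums of $AA^\top$.
\end{example}

\begin{theo}\label{thfrom}
The morphisms $\QSym\to\bfH_d$ are the degenerate morphisms given by $X\mapsto p_C$, for $C$ a connected graph, and the morphisms $\theta_g$, for $g$ a rooted graph.
\end{theo}

The proof occupies the rest of this section.

\begin{remark}\label{remtheta}
Exactly $d$ of these morphisms preserve the weight, namely those given by the rootings of $K_1$. The map $\theta$ of \cite{FMP}, which evaluates a quasi-symmetric function on the entries of a matrix in reading order, is not among them. Here is a direct check. For $A=(1\ s)$ and $A'=(1\ t)^\top$, the reading of $A\otimes A'$ is $(1,s,t,st)$, while the product of the two readings is $(1,t,s,st)$. The values of $M_{(1,2)}$ on these sequences differ by $st^2-s^2t$, so $\theta$ does not preserve $\delta$. The argument in \cite[Section 5.3]{FMP} exchanges the two middle factors of a lexicographic product of four alphabets.
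\end{remark}

\subsection{Two lemmas on graphs}

The \emph{degree} of a vertex is the sum of the multiplicities of the edges through it. Distances are counted in edges.

\begin{lemma}\label{lemdicho}
Let $(G_n)_{n\geq1}$ be connected graphs such that $\omega(G_n)=n\,\omega(G_1)$, and such that $G_{m+n}$ is a gluing of $G_m$ and $G_n$ whenever $m\neq n$. Then either there is a rooted graph $g$ with $G_n\cong ng$ for all $n$, or $\diam(G_n)/n$ has a positive limit.
\end{lemma}

\begin{proof}
\emph{Suppose that the degrees are unbounded.} Let $\mu_n\in\ell^1(\N)$ count the vertices of $G_n$ by degree. Then $\|\mu_{m+n}-\mu_m-\mu_n\|_1\leq3$ for $m\neq n$. Expanding $\mu_{2n+k}$ in two ways for a large $k$ gives the bound $9$ for $m=n$. We use Hyers' argument \cite{Hyers}. The limit of $2^{-k}\mu_{2^kn}$ exists in $\ell^1$ and is additive in $n$, so it has the form $n\rho$, and $\|\mu_n-n\rho\|_1\leq9$.

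If $\rho_i$ is not an integer, the mean over $n$ of the distance from $n\rho_i$ to $\mathbb Z$ is at least $2/9$. As $\mu_n$ has integer entries, only finitely many $\rho_i$ are not integers. Since $\rho\in\ell^1$, there is $D$ such that $\rho_i=0$ for $i\geq D$. So the number $N_n$ of vertices of $G_n$ of degree at least $D$ is bounded. We also have $N_{m+n}\geq N_m+N_n-1$ for $m\neq n$. This forces $N_n\leq1$ for all $n$.

As the degrees are unbounded, $G_n$ has exactly one such vertex $r_n$ for all large $n$. Put $g_n=(G_n,r_n)$. For large $m\neq n$, the gluing must identify $r_m$ and $r_n$, so $g_{m+n}=g_m+g_n$. In the free abelian group on branches, $g_{n+1}-g_n$ is then independent of $n$, for $n$ large. It follows that $g_n=ng$ for large $n$, where $g$ is a rooted graph. Let now $m$ be arbitrary and $n$ large. In a gluing of $G_m$ and $G_n$ that gives $G_{m+n}$, the vertex $r_n$ becomes $r_{m+n}$, whose degree is larger. So the gluing takes place at $r_n$, and $G_m\cong mg$ by cancellation.

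\emph{Suppose that the degrees are at most $D$.} Call a vertex of $G_n$ balanced if its branches can be split into two groups, each of weight more than $\omega(G_n)/3$. Every $m$ with $n/3<m<n/2$ gives a balanced vertex, and a vertex serves for at most $2^D$ values of $m$. So there are at least $2^{-D}(n/6-1)$ balanced vertices.

Among any three of them, one separates the other two. Otherwise, each would have a group of branches avoiding the other two. These three groups would be disjoint, and their total weight would exceed $\omega(G_n)$. Hence all the balanced vertices lie on a geodesic between two of them at maximal distance, and $\liminf\diam(G_n)/n>0$. Finally, $\diam(G_{m+n})\leq\diam(G_m)+\diam(G_n)$ for $m\neq n$. So $\limsup\diam(G_n)/n\leq\diam(G_m)/m$ for every $m$, and the limit exists.
\end{proof}

\begin{lemma}\label{lemroot}
Let $r,v$ be vertices of a connected graph $C$. If every branch at $v$ is isomorphic, as a rooted graph, to a branch at $r$, then $(C,v)\cong(C,r)$.
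\end{lemma}

\begin{proof}
Assume $v\neq r$. Write $(C,r)=b+g$ and $(C,v)=b'+g'$, where $b$ is the branch containing $v$ and $b'$ is the branch containing $r$. As $b'$ strictly contains $g$, it is heavier than every branch of $g$. So $b'\cong b$, and $\omega(g')=\omega(g)<\omega(b)$.

For a rooted graph $c$, let $N(c)$ be the multiset of its branches, at all vertices, that point away from the root and have weight at most $\omega(g)$. The map $N$ is additive. It is injective on rooted graphs of weight at most $\omega(g)$ with a given root colour: for such an indecomposable $c$, $N(c)$ consists of $c$ and of lighter branches.

A branch of $C$ that points towards $r$ strictly contains $g$ or $b$, so its weight exceeds $\omega(g)$. Thus $N(b)+N(g)$ is the multiset of all the branches of $C$ of weight at most $\omega(g)$. The same holds for $N(b')+N(g')$. So $N(g)=N(g')$, and $g\cong g'$.
\end{proof}

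\subsection{Classification}

Let $\phi:\QSym\to\bfH_d$ be a morphism, with transpose $F$. We write $\phi(M_{(n)})=p_{G_n}$. By Lemma \ref{lemdual}, the $G_n$ are connected, and $F(E_C)=\sum_{G_n\cong C}e_n$ for $C$ connected.

\begin{prop}\label{propstar}
Either the $G_n$ are all isomorphic, or $G_n\cong ng$ for a rooted graph $g$.
\end{prop}

\begin{proof}
Suppose that $G_m\not\cong G_n$. By Example \ref{exnsym}, the coefficient of $e_m*e_n$ in $F(E_{G_{m+n}}\circ[E_{G_m},E_{G_n}])$ is $1$. So $E_{G_{m+n}}[\sigma_{G_m},\sigma_{G_n}]\neq0$. By (\ref{eqcoh}), $G_{m+n}$ is a gluing of $G_m$ and $G_n$.

Assume that some $G_k$ is not isomorphic to $G_1$. By induction, $\omega(G_{k+i})=\omega(G_k)+i\,\omega(G_1)$ for all $i\geq0$. Comparing $G_n$ and $G_{m+n}$ for $n$ large gives $\omega(G_m)=m\,\omega(G_1)$ for all $m$. So the $G_n$ are pairwise non-isomorphic and Lemma \ref{lemdicho} applies. We suppose that $\diam(G_n)/n$ has a positive limit, and derive a contradiction.

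Call an \emph{assembly} of $k$ disjoint connected graphs, its pieces, a partition that connects them by $k-1$ successive gluings. Call it a \emph{chain} if, for some ordering of the pieces, its nontrivial classes are $k-1$ pairs that link consecutive pieces. Choose $m$ so large that
\[\diam(G_{8m})>\max\big(6\,\diam(G_m),\ 5\,\diam(G_m)+\diam(G_{2m})\big).\]
Consider an assembly of six copies of $G_m$ and one copy of $G_{2m}$ whose quotient is $G_{8m}$. A geodesic cannot return to a piece that it has left. So a longest geodesic uses an edge of every piece, and passes through six distinct gluing vertices. Therefore the assembly is a chain.

Let $\cR\subseteq\cA$ be spanned by the $\widehat{\partial_\ell\sigma_{G/\pi}}$, where $\pi$ is an assembly of the components of $G$ which is not a chain. We define a linear map $\Lambda$ on nonempty words in two letters $\sx,\sy$. We put $\Lambda(\sx)=E_{G_m}$ and $\Lambda(\sy)=E_{G_{2m}}$. For a word $u$ of length $k\geq2$, take disjoint copies $C_1,\ldots,C_k$ of $G_m$ or $G_{2m}$ according to its letters, and put
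\[\Lambda(u)=\frac12\,\widehat{\alpha},\qquad\alpha=\sum\partial_{v_1w_2}\partial_{v_2w_3}\cdots\partial_{v_{k-1}w_k}\,\sigma.\]
Here $v_i,w_i\in V(C_i)$, $v_i\neq w_i$ for $1<i<k$, and $\sigma$ is taken on the quotient graph. Let $S(u)$ be $(-1)^k$ times the reversed word. Then $\Lambda S=-\Lambda$.

By (\ref{eqcoh}) and (\ref{eqhat}), $[\cR,\Lambda(u)]\subseteq\cR$. Gluing two chains gives a chain exactly when the two vertices lie in end pieces and have not yet been glued. Hence
\[[\Lambda(u),\Lambda(u')]\equiv\tfrac12\Lambda\big((u-Su)(u'-Su')\big)\pmod\cR.\]
So $\Lambda$ preserves brackets modulo $\cR$ on the Lie algebra of the elements $q$ with $Sq=-q$. This Lie algebra contains $\sx,\sx^3,\sx^5$ and $\sy$.

The power sums $q_k=s^k+t^k$ in two commuting variables satisfy
\[q_1^6-5q_1^3q_3+9q_1q_5-5q_3^2=0.\]
Take for $s$ the left multiplication by $\sx$, and for $t$ the right multiplication by $-\sx$. Then $q_k=\ad_{\sx^k}$ for $k$ odd, so
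\[\big(\ad_\sx^6-5\,\ad_\sx^3\ad_{\sx^3}+9\,\ad_\sx\ad_{\sx^5}-5\,\ad_{\sx^3}^2\big)(\sy)=0.\]
The same expression in $\Lambda(\sx),\Lambda(\sx^3),\Lambda(\sx^5),\Lambda(\sy)$ therefore lies in $\cR$. It only involves assemblies of six copies of $G_m$ and one of $G_{2m}$. So it is killed by left $\circ$-multiplication by $E_{G_{8m}}$.

We now apply $F$. For $k=3$ or $5$, $F\Lambda(\sx^k)$ lies in $e_{km}\circ\cN\circ E_H$, where $H$ consists of $k$ copies of $K_m$. This space is zero by Example \ref{exnsym}. What remains is $0=e_{8m}\circ\ad_{e_m}^6(e_{2m})=\ad_{e_m}^6(e_{2m})$. This contradicts the freeness of the $e_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfrom}]
By Propositions \ref{proptheta} and \ref{propstar}, it suffices to show that the sequence $(G_n)$ determines $F$ on each space $\cW=E_C\circ\cA\circ E_G$ with $C$ connected. The map $F$ vanishes on $\cW$ unless $C=G_n$ and $G=G_{n_1}\sqcup\cdots\sqcup G_{n_k}$, with $\omega(C)=\omega(G)$. If the $G_n$ are all isomorphic, then $k=1$ and $\cW=\K E_C$, and we are done.

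Suppose that $G_n=ng$, so that $n=n_1+\cdots+n_k$. Let $H=K_{n_1}\sqcup\cdots\sqcup K_{n_k}$ in dimension $1$, and $\cW'=e_n\circ\cN\circ E_H$. Then $F(\cW)\subseteq\cW'$. The map
\[\ell(e_{n_1},\ldots,e_{n_k})\longmapsto E_{G_n}\circ\ell(E_{G_{n_1}},\ldots,E_{G_{n_k}})\]
is a right inverse of $F:\cW\to\cW'$ which depends only on $(G_n)$. So it suffices to prove that $\dim\cW\leq\dim\cW'$.

Let $\pi$ be a partition with $G/\pi\cong ng$. The image of each component of $G$ contains the root: otherwise it would be a proper part of a branch, and its weight would be less than $\omega(g)$. Since $|V(G)|-|V(ng)|=k-1$, the class of the root consists of one vertex $v_i$ from each component, and the other classes are singletons. Thus $\sum_i(G_{n_i},v_i)=ng$. By Lemma \ref{lemroot}, $(G_{n_i},v_i)\cong n_ig$ for each $i$.

These partitions $\pi$ therefore form a single orbit under $\Aut(G)$, and the stabiliser of one of them induces all of $\Aut(H)$ on $\{v_1,\ldots,v_k\}$. Now $\cW$ is the space of coinvariants of $\bigoplus_\pi\Lie[\pi]$ under $\Aut(G)$. So it is isomorphic to the coinvariants of $\Lie[k]$ under $\Aut(H)$, that is, to $\cW'$.
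\end{proof}

\section{Automorphisms}\label{secaut}

The group $S_d$ acts on $\bfH_d$ by permuting the colours. For $d=2$, this is the transposition of \cite{FMP}. We embed $\K^\times$ in $(\K^\times)^\cB$ by $t\mapsto(t^{\omega(B)})_B$.

\begin{theo}\label{thaut}
Every automorphism of the double bialgebra $\bfH_d$ is the product of an inner automorphism and a permutation of the colours. More precisely,
\[\Aut(\bfH_d)\cong(\cD/\K^\times)\rtimes S_d=\Big(\cU\rtimes\big((\K^\times)^\cB/\K^\times\big)\Big)\rtimes S_d.\]
\end{theo}

The main difficulty comes from the automorphisms of the graphs themselves. We remove them by adding edges.

\begin{defi}
A \emph{marking} $\widetilde G$ of a graph $G$ is obtained by gluing at each vertex of $G$ at least one edge $K_N$, called a mark. The multiplicities $N$ of the marks are distinct powers of $2$ greater than $\omega(G)$.
\end{defi}

In any quotient of $\widetilde G$, the binary expansions of the multiplicities locate the image of each mark. Moreover, every vertex of $\widetilde G$ lies on a mark. Hence the quotients of $\widetilde G$ by distinct partitions are not isomorphic, and none has a nontrivial automorphism. A partition $\pi$ of $G$ is extended to $\widetilde G$ by singletons, and $\widetilde G/\pi$ is then a marking of $G/\pi$.

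We write $\Gamma_n$ for the disjoint union of $n$ copies of $K_1$. Every graph of weight $n$ is isomorphic to some $\Gamma_n/\pi$, and $\pi$ is unique up to $\Aut(\Gamma_n)$.

\subsection{Action on the idempotents}

\begin{prop}\label{propfix}
Let $F$ be the transpose of an automorphism. After composition with an inner automorphism and a permutation of the colours, $F$ fixes every $E_G$.
\end{prop}

\begin{proof}
By Lemma \ref{lemdual}, $F(E_G)=E'_{h(G)}$ for a normalised family $\sigma'$ and a permutation $h$ of the isomorphism classes, which preserves connectedness and disjoint unions.

\emph{First step: $\sigma'$ is coherent.} Let $C\not\cong C'$ be connected, and let $\beta=[\sigma'_{h(C)},\sigma'_{h(C')}]$, an invariant element. By (\ref{eqcoh}), $E_G\circ[E_C,E_{C'}]=0$ unless $G$ is a gluing of $C$ and $C'$. Applying $F$, the same holds for $E'_{h(G)}\beta$. On the other hand, (\ref{eqs}) gives $E'_{G'}\beta\neq0$ for every gluing $G'$ of $h(C)$ and $h(C')$. Using the inverse automorphism as well, we conclude that $h$ maps the gluings of $C$ and $C'$ onto those of $h(C)$ and $h(C')$.

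So $\beta$ is a linear combination of the $\partial_{vw}\sigma'_{h(C)\vee_{vw}h(C')}$. Applying $s_{vw}$ shows that all the coefficients are $1$. By Proposition \ref{propdist}, $\sigma'$ is coherent and $U=U_{\sigma'}$ lies in $\cU$. As $E'_G=U\circ E_G\circ U^{-1}$, we may assume that $F(E_G)=E_{h(G)}$. It remains to identify $h$.

\emph{Second step: single edges.} We have $\dim P_{h(G)}=\dim P_G$. For connected $C\not\cong C'$,
\[\dim P_{C\sqcup C'}=\dim P_C\,\dim P_{C'}\prod_j\binom{|V_j(C)|+|V_j(C')|}{|V_j(C)|}.\]
This equals $2^d$ if and only if both graphs are single edges. So $h(K_n)=K_{n'}$ for a permutation $n\mapsto n'$ of $\N_{>0}$. If $G$ has no nontrivial automorphism, then $E_{G'}\circ\cA\circ E_G\neq0$ exactly when $G'$ is a quotient of $G$. Taking $G=K_m\sqcup K_n$ and $G'=K_{m+n}$ gives $(m+n)'=m'+n'$ for $m\neq n$. So the permutation is linear, hence is the identity. By the first step:
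\begin{itemize}
\item[$(\dagger)$] if $C\not\cong K_N$, then $h$ sends any gluing of $C$ and $K_N$ to a gluing of $h(C)$ and $K_N$.
\end{itemize}

\emph{Third step: trees.} Call a tree any graph obtained by successive gluings of single edges. For $m\neq n$, $h$ permutes the $d$ gluings of $K_m$ and $K_n$, by some $\gamma_{mn}\in S_d$. Consider three edges of distinct multiplicities $m,n,k$, glued at one vertex of colour $j$. By $(\dagger)$, the image of this graph is a tree in which these edges meet pairwise, at vertices of colours $\gamma_{mn}(j)$, $\gamma_{mk}(j)$ and $\gamma_{nk}(j)$. In a tree, these three vertices coincide. So $\gamma_{mn}$ is independent of $m$ and $n$. After a permutation of the colours, it is the identity.

Let $T$ be a tree whose multiplicities are distinct. By $(\dagger)$, $h(T)$ is a tree on the same edges, and two edges that meet in $T$ meet in $h(T)$ at a vertex of the same colour. Both trees have the same number of vertices, so $h(T)\cong T$.

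\emph{Fourth step: all graphs.} Let $\widetilde\Gamma$ be a marking of $\Gamma_n$. By the third step, $h$ fixes its components. Let $T$ be the gluing of two of them at vertices $v,w$ of $\Gamma_n$. Then $h(T)$ is a gluing of the same two components. By $(\dagger)$, it contains the subtree of $T$ formed by a mark at $v$ and a mark at $w$. So $h(T)\cong T$, and $h$ fixes $\widetilde\Gamma/vw$.

By the criterion of the second step, $h$ induces an automorphism of the lattice of partitions of $\widetilde\Gamma$. It fixes the atoms coming from $\Gamma_n$, hence their joins. So $h$ fixes $\widetilde\Gamma/\pi$ for every partition $\pi$ of $\Gamma_n$. If $C=\Gamma_n/\pi$ is connected, $(\dagger)$ shows that $\widetilde\Gamma/\pi$ is obtained by gluing the marks to $h(C)$. Removing them gives $h(C)\cong C$.
\end{proof}

\subsection{Automorphisms that fix the idempotents}

Let $F$ be the transpose of an automorphism, with $F(E_G)=E_G$ for all $G$. We let $F$ act on $P_G$ by $F(a\sigma_G)=F(a)\sigma_G$, or equivalently by $\widehat{F\alpha}=F(\widehat\alpha)$. We shall use two properties.
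\begin{enumerate}
\item[(a)] If $G$ and $G'$ have no isomorphic components in common, then $F(\alpha\beta)=(F\alpha)(F\beta)$ for $\alpha\in P_G$ and $\beta\in P_{G'}$. This follows from (\ref{eqhat}).
\item[(b)] If $T:P_{G'}\to P_G$ is a module map and $F(T\sigma_{G'})=c\,T\sigma_{G'}$ for a scalar $c$, then $FT=c\,TF$. This holds because $P_{G'}=\cA\sigma_{G'}$.
\end{enumerate}

\begin{lemma}\label{lemattach}
Let $G$ be a graph, and let $N\geq1$ be an integer which is not a sum of multiplicities of distinct edges of $G$. For $v\in V(G)$, let $G_v$ be obtained by gluing $K_N$ at $v$. The injective map
\[\iota_v:O(G)\longrightarrow O(G_v),\qquad\partial_\ell\sigma_{G/\pi}\longmapsto\partial_\ell\sigma_{G_v/\pi},\]
sends $P_G$ into $P_{G_v}$, and commutes with $F$ on $P_G$.
\end{lemma}

\begin{proof}
The map is well defined and injective by Proposition \ref{proppbw}. The group $\Aut(G_v)$ is the stabiliser of $v$ in $\Aut(G)$, which gives the first claim.

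Let $K=K_N$, let $j$ be the colour of $v$, and let $y$ be the vertex of $K$ of colour $j$. The bracket with $\sigma_K$ is a derivation. So (\ref{eqcoh}) gives $[\sigma_{G'},\sigma_K]=\sum_{u,w}\partial_{uw}\sigma_{(G'\sqcup K)/uw}$ for every graph $G'$. Let $\Pi$ be the sum of the idempotents of all the graphs having an edge of multiplicity $N$ whose vertex of colour $j$ lies on another edge. For $G'=G/\pi$, it selects the terms with $w=y$. Expanding $[\ell_Z,y]$ by the Leibniz rule, we obtain
\begin{equation}\label{eqleib}
\Pi[\alpha,\sigma_K]=\sum_{u\in V_j(G)}\partial_{uy}\,\iota_u\alpha\qquad(\alpha\in O(G)).
\end{equation}
The map $\sum_u\partial_{uy}$ is injective on $\bigoplus_uO(G_u)$. Indeed, once the order of the other letters is fixed, the differences between consecutive positions of $y$ are linearly independent.

For $u\in V_j(G)$, let $T_u=\sum_gg\,\partial_{uy}$, where $g$ runs over $\Aut(G)/\Aut(G_u)$. This is a module map $P_{G_u}\to P_{G\sqcup K}$. The element $T_u\sigma_{G_u}=E_{G_u}[\sigma_G,\sigma_K]$ is fixed by $F$, by (a). So $T_u$ commutes with $F$, by (b). For $\alpha\in P_G$, the right side of (\ref{eqleib}) is $\sum T_u\iota_u\alpha$, summed over representatives of the orbits, among which we include $v$. Applying $F$ gives $\sum T_u\iota_uF\alpha=\sum T_uF\iota_u\alpha$, and we conclude by injectivity.
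\end{proof}

\begin{proof}[Proof of Theorem \ref{thaut}]
By Proposition \ref{propfix}, we may assume that $F$ fixes every $E_G$. Let $\widetilde G$ be a marking of $G$, so that $P_{\widetilde G}=O(\widetilde G)$. For $v,w\in V(G)$, the element $\partial_{vw}\sigma_{\widetilde G/vw}$ spans $E_{\widetilde G/vw}P_{\widetilde G}$. It is therefore an eigenvector of $F$. By (b), so is $\partial_\ell\sigma_{\widetilde G/\pi}$, for any partition $\pi$ of $G$ and any tensor product $\ell$ of Lie monomials.

The three terms of a Jacobi relation are pairwise independent and have sum zero, so their eigenvalues agree. Any two Lie monomials on the same letters are connected by such relations, up to sign. Hence $F$ acts on the summand $\pi$ of $O(\widetilde G)$ by a nonzero scalar $\mu(G,\pi)$.

By Lemma \ref{lemattach}, this scalar does not change when a mark is added. Any two markings can be compared through a third one whose multiplicities are new. So $\mu(G,\pi)$ is independent of the marking, and invariant under isomorphisms. It has the following properties.
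\begin{itemize}
\item If $\pi'$ is coarser than $\pi$, then $\mu(G,\pi')=\mu(G,\pi)\,\mu(G/\pi,\pi'/\pi)$, by (b).
\item It is multiplicative under disjoint unions, by (a), because $\partial_\ell\sigma_{\widetilde G/\pi}$ is a symmetrised product over the components of $\widetilde G/\pi$.
\item It equals $1$ for a gluing of two connected graphs $C,C'$. Indeed, the corresponding vector is the image under one of the idempotents of $[\sigma_{\widetilde C},\sigma_{\widetilde C'}]$, which $F$ fixes by (a).
\end{itemize}
For $G\cong\Gamma_n/\pi$, put $\lambda(G)=\mu(\Gamma_n,\pi)$. Then $\mu(G,\pi)=\lambda(G/\pi)/\lambda(G)$ for every graph and partition, and $\lambda$ is multiplicative under disjoint unions and gluings. So $\lambda$ is multiplicative over blocks, and $U_\lambda=\sum_G\lambda(G)E_G$ lies in $\cD$.

Let $\alpha\in E_{G'}P_G$. Adding marks one at a time, Lemma \ref{lemattach} embeds $P_G$ in $P_{\widetilde G}$, compatibly with $F$ and with the summands. Therefore $F\alpha=\lambda(G')\lambda(G)^{-1}\alpha$. This means that $F(a)=U_\lambda\circ a\circ U_\lambda^{-1}$ for all $a$, so the automorphism is inner.

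It remains to identify the group. If $c_U=\id$, then $U$ is central. So $U\sigma_G\in E_GO(G)=\K\sigma_G$, and $U=U_\lambda$ for some $\lambda$. As $E_{\widetilde G/\pi}\circ\cA\circ E_{\widetilde G}\neq0$, cancelling the factors of the marks gives $\lambda^{\bfb(G/\pi)}=\lambda^{\bfb(G)}$. Taking $G=\Gamma_n$, we find $\lambda_B=t^{\omega(B)}$ with $t=\lambda_{K_1}$. Conversely, these characters are central. Finally, $S_d$ normalises the group of inner automorphisms. It meets this group trivially, since inner automorphisms fix every $p_G$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABS} M. Aguiar, N. Bergeron, and F. Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. \textbf{142} (2006), 1--30.

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Topics in hyperplane arrangements}, Math. Surveys Monogr., vol. 226, Amer. Math. Soc., 2017.

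\bibitem{BHR} P. Bidigare, P. Hanlon, and D. Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{CS} P. Commins and B. Steinberg, \emph{Left regular bands with symmetry}, arXiv:2512.07070.

\bibitem{DS} J. Diehl and L. Schmitz, \emph{Two-parameter sums signatures and corresponding quasisymmetric functions}, arXiv:2210.14247.

\bibitem{DLNTT} G. H. E. Duchamp, J.-G. Luque, J.-C. Novelli, C. Tollu, and F. Toumazet, \emph{Hopf algebras of diagrams}, arXiv:0710.5661.

\bibitem{F1} L. Foissy, \emph{Bialgebras in cointeraction, the antipode and the eulerian idempotent}, arXiv:2201.11974.

\bibitem{F2} L. Foissy, \emph{Two graded terminal bialgebras}, arXiv:2612.13228.

\bibitem{FMP} L. Foissy, C. Malvenuto, and F. Patras, \emph{Matrix symmetric and quasi-symmetric functions and noncommutative representation theory}, arXiv:2503.14417.

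\bibitem{GR} A. M. Garsia and C. Reutenauer, \emph{A decomposition of Solomon's descent algebra}, Adv. Math. \textbf{77} (1989), 189--262.

\bibitem{Hyers} D. H. Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem{Lovasz} L. Lov\'asz, \emph{Large networks and graph limits}, Colloq. Publ., vol. 60, Amer. Math. Soc., 2012.

\bibitem{Saliola} F. V. Saliola, \emph{The face semigroup algebra of a hyperplane arrangement}, Canad. J. Math. \textbf{61} (2009), 904--929.

\end{thebibliography}

\end{document}
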